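# State–effect duality beyond reflexive spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furber proved that the fixed points of the finitely additive state–effect adjunction are the bases of reflexive base-norm spaces and the unit intervals of their duals. We determine the fixed points at every degree of additivity, with his theorem as the lowest case. We prove that every spectral convex set, without any separability assumption, is recovered from the normal states on its effects. This extends the Dixmier–Sakai and Shultz theorems, including uniqueness of the predual, to spaces with no algebraic product. We also show that a weakly K-analytic Banach space carries a countably additive fixed point if and only if it is reflexive or contains a complemented copy of $\ell^1$.

## 1. Background and results

Convex sets are algebras of the finite distribution monad. Write $\mathcal E(X)$ for the effect algebra of affine maps $X\to[0,1]$.

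A family in an effect algebra has *sum* $a$ if its finite subsums exist and have supremum $a$. Let $\kappa$ be an infinite cardinal or the symbol $\infty$. Let $\mathbf{EA}_\kappa$ be the category of effect algebras and homomorphisms preserving all existing sums of fewer than $\kappa$ terms. Put $\mathcal S_\kappa(L)=\mathbf{EA}_\kappa(L,[0,1])$. The cases $\kappa=\omega,\omega_1,\infty$ give the finitely, countably and completely additive states.

Sums in $\mathcal E(X)$ are pointwise, so there is a dual adjunction
$$\mathbf{Conv}(X,\mathcal S_\kappa L)\cong\mathbf{EA}_\kappa(L,\mathcal EX).$$
Indeed, both sides are the maps $X\times L\to[0,1]$ that are affine in the first variable and $\kappa$-additive states in the second.

Call $X$ or $L$ **$\kappa$-reflexive** if the evaluation map $X\to X_\kappa:=\mathcal S_\kappa\mathcal EX$, respectively $L\to\mathcal E\mathcal S_\kappa L$, is an isomorphism. As for any dual adjunction, these objects form dually equivalent full subcategories.

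### Best previous results

- For $\kappa=\omega$ the adjunction is due to Jacobs [9]. Furber [7, Theorem 4.4] proved that its fixed points are the bases of reflexive base-norm spaces and the unit intervals of reflexive order-unit spaces. This excludes every infinite-dimensional von Neumann algebra. His larger dualities [7, §5] require a topology as extra data.
- The normal-state version, which corresponds to $\kappa=\infty$, goes back to Rennela (see [8]). Its fixed points include the normal state spaces of von Neumann algebras, by Dixmier and Sakai [15, §1.13], and of JBW-algebras, by Shultz [16].
- Furber [8] later showed that the unit ball of a non-reflexive Banach space is not a fixed point of the normal-state version, and that order-unit spaces can have several preduals.

I know of no earlier characterization of the fixed points for $\kappa>\omega$.

### New results

A *$\kappa$-measurement* on $X$ is a family $m=(m_i)$ of fewer than $\kappa$ effects with sum $1$. It defines a pseudometric
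$$d_m(x,y)=\sum_i|m_i(x)-m_i(y)|.$$
An effect algebra is *convex* if it is an interval $[0,1]$ in an ordered real vector space.

**Theorem 1 (all fixed points).**

(a) The map $X\to X_\kappa$ is the Hausdorff completion of $X$ for the pseudometrics $d_m$ of the $\kappa$-measurements. Thus $X$ is $\kappa$-reflexive if and only if it is Hausdorff and complete for them. In that case it is the base of a Banach base-norm space.

(b) An effect algebra $L$ is $\kappa$-reflexive if and only if it is convex and is compact Hausdorff for pointwise convergence on $\mathcal S_\kappa L$.

(c) These dualities increase with $\kappa$, and the case $\kappa=\omega$ is Furber's. The $\omega_1$-reflexive and $\infty$-reflexive convex sets coincide if and only if there is no real-valued measurable cardinal. Among bases of separable spaces they always coincide.

Theorem 1 is the elementary part of the paper. The next two theorems show how large the extended duality is.

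For an effect $a$ put $Z(a)=\{x\in X:a(x)=0\}$. Say that $X$ **has ranges** if, for every effect $a$, there is an increasing sequence of effects $d_n$ such that

- each $d_n$ is dominated by a scalar multiple of $a$, and
- $\sup_n d_n$ dominates every effect vanishing on $Z(a)$.

In a von Neumann algebra one can take $d_n=\min(na,1)$, whose supremum is the range projection of $a$.

**Theorem 2 (normal states).** Let $X$ be the base of a Banach base-norm space $E$. If $X$ has ranges, then $X$ is $\infty$-reflexive, and $E$ is the only isometric predual of $E^*$ inside $E^{**}$.

This applies whenever $E^*$ and $E$ are in spectral duality in the sense of Alfsen and Shultz [1]. It also applies under the strictly weaker spectrality of Foulis, with weak\*-continuous compressions [6, 11].

Say that a Banach space *carries* a $\kappa$-reflexive base if it is isomorphic to a base-norm space whose base is $\kappa$-reflexive. For $\kappa=\omega$, Furber's theorem forces the space to be reflexive.

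A Banach space is *weakly K-analytic* if it is covered by the values of a weakly upper semicontinuous map from $\mathbb N^{\mathbb N}$ to its weakly compact subsets. All separable spaces, and more generally all weakly compactly generated spaces, have this property [18].

**Theorem 3 (isomorphic classification).** Let $\kappa>\omega$.

(a) A weakly K-analytic Banach space carries a $\kappa$-reflexive base if and only if it is reflexive or contains a complemented copy of $\ell^1$. Necessity holds for every Banach space.

(b) If $Y$ contains no complemented copy of $\ell^1$, then $Y\oplus\ell^1$ carries a $\kappa$-reflexive base if and only if $Y$ is weakly K-analytic.

For example, $c_0\oplus\ell^1$ and $C[0,1]\oplus\ell^1$ carry such bases, while $c_0$, $C[0,1]$ and $\ell^\infty\oplus\ell^1$ do not. Part (b) shows that the hypothesis in (a) cannot be dropped. I do not obtain a classification of arbitrary Banach spaces.

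## 2. Preliminaries and proof of Theorem 1

Let $A$ be the space of bounded affine functions on $X$, with the supremum norm and closed unit ball $U$. States on $\mathcal E(X)$ extend uniquely to states on $A$ [7, Proposition 3.2]. We therefore identify $K:=X_\omega$ with the weak\*-compact state space of $A$. The empty convex set is a fixed point, and we assume $X\ne\emptyset$ from now on. By Hahn–Banach the image of $X$ is weak\*-dense in $K$, and
$$p(a):=\sup_{x\in X}a(x)=\max_{u\in K}u(a).$$

A closed bounded convex subset of a Banach space is isomorphic to the base of a Banach base-norm space [7, §5]. If $X$ is the base of such a space $E$, then $A=E^*$ [7, Lemma 4.3] and $K\cap E=X$.

We use two further standard results.

**Ellis's theorem [5].** Suppose an ordered Banach space $V$ with closed unit ball $[-1,1]$ is the dual of a Banach space $F$. Then $F$, with the predual order, is a base-norm space whose dual order-unit space is $V$. The required weak\*-closedness of $V_+$ is automatic by Krein–Šmulian, because $[0,1]$ is a ball.

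**The minimax theorem.** For a separately affine real function on a product of two convex sets, infimum and supremum commute if one set is compact and the function is continuous in that variable.

Finally, every $u\in X_\infty$ is *normal*: it preserves directed suprema, and hence filtered infima, of effects. To see this, take a well-ordered increasing chain $(a_\xi)$. Its increments $a_\xi-\sup_{\zeta<\xi}a_\zeta$ sum to $\sup_\xi a_\xi$, so $u$ preserves this supremum. A map between directed-complete posets that preserves suprema of non-empty chains preserves directed suprema [12].

### Proof of Theorem 1

**(a)** Extend $d_m$ to $X_\kappa$ by the same formula. The resulting uniformity is Hausdorff. A Cauchy net $(u_j)$ converges pointwise to some $u\in K$. For each $\kappa$-measurement $m$, the vectors $(u_j(m_i))_i$ converge in $\ell^1$-norm. Hence $\sum_i u(m_i)=1$ and $d_m(u_j,u)\to0$. Any summable family becomes a measurement on adjoining the complement of its sum, so $u\in X_\kappa$. Thus $X_\kappa$ is complete.

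For density it suffices to treat one measurement, since $m$ and $m'$ combine into $(m/2,m'/2)$. Given $u\in X_\kappa$ and $\varepsilon>0$, choose a finite set $I_0$ with $\sum_{I_0}u(m_i)>1-\varepsilon$. Then choose $x\in X$ with $\sum_{I_0}|u(m_i)-m_i(x)|<\varepsilon$. It follows that $d_m(u,x)<4\varepsilon$.

The last assertion holds because $X_\kappa$ is a norm-closed bounded convex subset of $A^*$.

**(b)** Necessity follows from Tychonoff's theorem. Conversely, write $L=[0,1]_V$ with $V=\operatorname{span}L$. The elements of $\mathcal S_\kappa L$ extend to linear functionals on $V$. They separate points, since every element of $V$ is a multiple of a difference of two elements of $L$. The set $[-1,1]=2L-1$ is compact in the topology they induce.

By the Dixmier–Ng theorem [13], the space $V$ with this unit ball is the dual of the space $F$ of linear functionals continuous on $[-1,1]$. By Ellis's theorem, $L=\mathcal E(X)$ for the base $X$ of $F$. Points of $X$ are completely additive, and elements of $\mathcal S_\kappa L$ lie in $F$ by construction. So $X=\mathcal S_\kappa L$, as required.

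**(c)** The sets $X_\kappa$ decrease with $\kappa$ and contain the image of $X$, so the dualities increase. The base of $E$ equals $K$ exactly when it is weakly compact, that is, when $E$ is reflexive. This recovers Furber's theorem.

Let $u\in X_{\omega_1}$ and let $(m_i)_{i\in I}$ be any measurement. Then $S\mapsto u(\sum_{i\in S}m_i)$ is a countably additive probability on all subsets of $I$. If there is no real-valued measurable cardinal, it is a sum of point masses. Hence $u\in X_\infty$.

If there is such a cardinal, some set $I$ carries a countably additive probability on its power set that vanishes on points. The base of $\ell^1(I)$ is then not $\omega_1$-reflexive. It is $\infty$-reflexive, because its coordinates form a measurement.

If $X$ is separable, every measurement has only countably many non-zero terms, so $X_{\omega_1}=X_\infty$. ∎

## 3. A localized James theorem

In Sections 3 and 4, $X$ is the base of a Banach base-norm space $E$.

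If $X$ is not weakly compact, James's theorem [10] gives a functional that does not attain its supremum on $X$. We also need to control a point of $K$ at which the supremum is attained. The proof below builds on the iteration of James and Simons [10, 17] and on Pryce's subsequence argument [14]. The additions are the perturbation set $B$ and the auxiliary function $\Phi$. For other refinements of James's theorem, see [3, 4].

**Proposition 4.** Let $B\subseteq A_+$ be non-empty, bounded and convex, and put $\pi(u)=\sup_{b\in B}u(b)$. Suppose $f_n\in U$, $w\in K$ and $\alpha>0$ satisfy
$$w(f_n)\ge\pi(w)+\alpha\qquad(n\ge1).$$
Put $G_k=\operatorname{conv}\{f_n:n\ge k\}$ and $\Lambda=\bigcap_k\overline{G_k}^{\,w^*}$. Assume one of the following:

(i) $\limsup_n f_n(x)\le0$ for every $x\in X$;

(ii) $B$ is weak\*-compact and $w(f)=0$ for every $f\in\Lambda$.

Then there are $a\in A$ and $u\in K$ such that
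$$a(x)<p(a)\ \text{ for all }x\in X,\qquad u(a)=p(a),\qquad \pi(u)\le2.$$

*Proof.* The hypotheses pass to subsequences of $(f_n)$. Put $\delta_k=4^{-k}\alpha$. Given $f\in U$, a sequence $g=(g_k)$ in $U$ and a sequence $b=(b_k)$ in $B$, write
$$c_k=g_k-f-b_k,\qquad s_k=\sum_{j=1}^k2^{-j}c_j,\qquad a_k=s_{k-1}+2^{1-k}c_k,$$
$$\bar g_k=\sum_{j>k}2^{k-j}g_j,\qquad C_k=G_k-f-B,$$
with $s_0=0$.

**Step 1: choice of the sequences.** After passing to a subsequence of $(f_n)$, we find $f\in U$, $g_k\in G_k$ and $b_k\in B$ such that
$$p(a_k)\le p(s_{k-1}+2^{1-k}c)+\delta_k\qquad(k\ge1,\ c\in C_k),\tag{1}$$
$$w(f)=0,\qquad \liminf_k\bar g_k(x)\le f(x)\quad(x\in X).\tag{2}$$

In case (i), take $f=0$ and choose $c_k\in C_k$ recursively to satisfy (1). Then (2) is immediate.

In case (ii) we want $f$ to be a cluster point of $(\bar g_k)$, so $g$ must be chosen before $f$. Let $R=2+\sup_{b\in B}\|b\|$. Each $a_k$ is a convex combination of $c_1,\dots,c_k$, so $|p(a_k)|\le R$. Choose a summable sequence $\gamma_k>0$ with
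$$2R\sum_{j>k}\gamma_j\le\tfrac12\gamma_k\delta_k,\tag{3}$$
and define
$$\Phi(f,g,b)=\sum_k\gamma_k\,p(a_k),\qquad \Psi_g(f)=\min_{b\in B^{\mathbb N}}\Phi(f,g,b).$$
The function $\Phi$ is jointly convex and weak\*-lower semicontinuous in $(f,b)$, and $B^{\mathbb N}$ is compact. So the minimum exists, and $\Psi_g$ is bounded, convex and weak\*-lower semicontinuous on $U$.

*We may assume that $\Psi_g$ is constant on $\Lambda$ for every $g\in G_1^{\mathbb N}$.* Fix $g$ and $\varepsilon>0$, and let $M=\sup_\Lambda\Psi_g$. There is a weak\*-continuous affine minorant $\ell$ of $\Psi_g$ that exceeds $M-\varepsilon$ somewhere on $\Lambda$. Hence $\ell(f_n)>M-\varepsilon$ for infinitely many $n$. Pass to that subsequence. On the new, smaller set $\Lambda$ we have $M-\varepsilon\le\Psi_g\le M$.

Now diagonalize over $\varepsilon=1/j$ and over a countable set of sequences $g$ that is dense in the original $G_1^{\mathbb N}$ for the product of the norm topologies. Since $\Psi_g(f)$ is continuous in $g$, uniformly in $f$, the assertion follows. The set $\Lambda$ is non-empty by compactness. Write $\Psi(g)$ for the constant value.

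*There is $g\in\prod_jG_j$ such that, for every $k$,*
$$\Psi(g)\le\Psi(g')+\tfrac12\gamma_k\delta_k\quad\text{whenever }g'\in\textstyle\prod_jG_j\text{ and }g'_j=g_j\text{ for }j<k.\tag{4}$$
Start with any $g^0\in\prod_j G_j$. Among the sequences in this product that agree with $g^{k-1}$ at indices below $k$, choose $g^k$ with $\Psi(g^k)\le\Psi(g^{k-1})$ and with $\Psi(g^k)$ within $\frac12\gamma_k\delta_k$ of the infimum. Each coordinate is eventually constant. The limit $g$ satisfies $\Psi(g)=\lim_k\Psi(g^k)$, which gives (4).

Let $f$ be a weak\* cluster point of $(\bar g_k)$. Then $f\in\Lambda$, so (2) holds. Choose $b$ with $\Phi(f,g,b)=\Psi(g)$.

Given $c\in C_k$, change only the $k$th coordinates of $g$ and $b$, within $G_k$ and $B$, so that $c_k$ becomes $c$. Call the new sequences $g'$ and $b'$. By (4),
$$\Phi(f,g,b)\le\Phi(f,g',b')+\tfrac12\gamma_k\delta_k.$$
The terms of index below $k$ cancel. By (3), the terms of index above $k$ differ by at most $\frac12\gamma_k\delta_k$ in total. Dividing by $\gamma_k$ gives (1).

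**Step 2: a growth estimate.** For $k\ge0$ put
$$\beta_k=\inf_{c\in C_{k+1}}p(s_k+2^{-k}c).$$
Evaluation at $w$ gives $\beta_0\ge\alpha$. Since $(c_k+c)/2\in C_k$ for $c\in C_{k+1}$, we have $\beta_k\ge\beta_{k-1}$. Also $s_k=(s_{k-1}+a_k)/2$, and $p(a_k)\le\beta_{k-1}+\delta_k$ by (1). Convexity of $p$ therefore gives
$$\beta_k-p(s_k)\ge\tfrac12\big(\beta_{k-1}-p(s_{k-1})-\delta_k\big).$$
By induction,
$$2^k(\beta_k-p(s_k))\ge\alpha-\sum_{j=1}^k2^{j-1}\delta_j\ge\alpha/2.$$
Consequently, for $v\in K$ and $c\in A$,
$$v(s_k+2^{-k}c)\ge\beta_k\quad\Longrightarrow\quad v(c)\ge\alpha/2.\tag{5}$$

**Step 3: non-attainment.** Let $a=\sum_j2^{-j}c_j$. Then $a=s_k+2^{-k}\bar c_k$, where $\bar c_k=\sum_{j>k}2^{k-j}c_j$ lies in the norm closure of $C_{k+1}$. Thus $p(s_k)\le\beta_k\le p(a)$, and $\beta_k\to p(a)$.

Suppose $a(x)=p(a)$ for some $x\in X$. By (5) and positivity of the $b_j$,
$$\bar g_k(x)-f(x)\ge\bar c_k(x)\ge\alpha/2\qquad\text{for all }k.$$
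This contradicts (2).

**Step 4: the maximizer.** By the minimax theorem there is $u_k\in K$ with $u_k(s_k+2^{-k}c)\ge\beta_k$ for all $c\in C_{k+1}$. In particular $u_k(a)\ge\beta_k$. By (5), $u_k(f_{k+1}-f-b)\ge\alpha/2$ for every $b\in B$, so $\pi(u_k)\le2$. Any weak\* cluster point $u$ of $(u_k)$ satisfies $u(a)=p(a)$ and $\pi(u)\le2$. ∎

## 4. Proof of Theorem 2

Assume that $X$ has ranges. For $\rho\in X_{\omega_1}$ and $t>0$, put
$$B_t(\rho)=\{b\in\mathcal E(X):\rho(b)\le t\}.$$

**Lemma 5.** The hypotheses of Proposition 4 cannot hold with $B=3B_t(\rho)$.

*Proof.* Suppose they do, and take $a$ and $u$ from its conclusion. A positive multiple $a'$ of $p(a)1-a$ is an effect with $Z(a')=\emptyset$ and $u(a')=0$. The range property gives effects $d_n\uparrow1$ with $u(d_n)=0$. Since $\rho$ is countably additive, $1-d_n\in B_t(\rho)$ for large $n$. Hence $\pi(u)\ge3$, a contradiction. ∎

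Fix $z\in X_\infty$. We show that $z\in X$.

**Step 1.** *There are $x_0\in X$ and an effect $q$ with $z(q)=0$ such that $q$ dominates every effect vanishing at $x_0$.*

For $v\in X_\infty$ let $N(v)=\{b\in\mathcal E(X):v(b)=0\}$. If $a\in N(v)$, then the supremum $r$ supplied by the range property also lies in $N(v)$. Taking $a=(b_1+b_2)/2$ shows that $N(v)$ is directed. By normality it has a largest element $q_v$. Taking $a=q_v$ shows that $q_v$ dominates every effect vanishing on $Z(q_v)$.

In particular $Z:=Z(q_z)$ is non-empty, since otherwise $q_z=1$. The family $(q_x)_{x\in Z}$ is filtered, because $q_{(x+y)/2}\le q_x,q_y$. Its infimum vanishes on $Z$ and so is at most $q_z$. By normality,
$$\inf_{x\in Z}z(q_x)=0.$$
Choose $x_n\in Z$ with $z(q_{x_n})\to0$, and set $x_0=\sum_{n\ge1}2^{-n}x_n\in X$. Then $q:=q_{x_0}\le q_{x_n}$ for all $n$, so $z(q)=0$.

**Step 2.** For $v\in K$ put $\nu_t(v)=\sup\{v(b):b\in B_t(x_0)\}$. *Then $\nu_t(z)\to0$ as $t\to0$.*

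Otherwise there are $c>0$ and effects $b_n$ with $b_n(x_0)\to0$ and $z(b_n)\ge c$. Every weak\* cluster point of $(b_n)$ is an effect vanishing at $x_0$, and so is at most $q$. By compactness, the functions $f_n=b_n-q\in U$ satisfy $\limsup_n f_n(x)\le0$ on $X$. Moreover $z(f_n)\ge c$.

Take $w=z$ and $B=3B_{c/6}(z)$, so that $\pi(z)\le c/2$. The hypotheses of Proposition 4(i) hold, contrary to Lemma 5.

**Step 3.** *If $\nu_t(z)<\varepsilon$, then $z$ lies in the weak\* closure of the convex set*
$$H=\{x\in X:\nu_t(x)\le\varepsilon\}.$$

Let $\varepsilon'=\nu_t(z)$ and $a\in A$. Choose $\lambda$ with $\lambda(\varepsilon-\varepsilon')\ge2\|a\|+1$. The set
$$D=\{s(b-\varepsilon'1):0\le s\le\lambda,\ b\in B_t(x_0)\}$$
is convex and weak\*-compact, and $z\le0$ on $D$. By the minimax theorem,
$$\sup_{x\in X}\big[a(x)-\lambda(\nu_t(x)-\varepsilon')_+\big]=\min_{h\in D}p(a-h)\ge z(a).$$
Outside $H$ the bracket is at most $z(a)-1$. So $H$ is non-empty and $\sup_Ha\ge z(a)$. Since $a$ was arbitrary, Hahn–Banach gives the claim.

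**Step 4.** Suppose $z\notin X$. Then $d:=\operatorname{dist}(z,E)>0$. Put $\varepsilon=d/7$, and choose $t$ and $H$ by Steps 2 and 3.

Recursively choose $f_n\in U$ and $y_n\in H$ such that
$$f_n(y_j)=0\ \ (j<n),\qquad z(f_n)>d/2,\qquad f_i(y_n)>d/2\ \ (i\le n).$$
The functional $f_n$ exists because the norm of $z$ on the annihilator of $y_1,\dots,y_{n-1}$ equals its distance from their span, which is at least $d$. The point $y_n$ exists by Step 3.

Let $w\in K$ be a weak\* cluster point of $(y_n)$. Then $w(f_n)\ge d/2$ for all $n$, and $\nu_t(w)\le\varepsilon$. Every $f\in\Lambda$ vanishes at every $y_j$, so $w(f)=0$. The set $B=3B_t(x_0)$ is weak\*-compact, and $\pi(w)\le3d/7<d/2$. The hypotheses of Proposition 4(ii) hold, contrary to Lemma 5.

Hence $X_\infty=X$.

**Uniqueness of the predual.** Let $F\subseteq A^*$ be any isometric predual of $A$. By Ellis's theorem, $F$ is spanned by its base, whose points are completely additive states. So $F\subseteq E$. Since $F$ is closed and separates the points of $E^*$, we have $F=E$.

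**Spectral convex sets have ranges.** In both spectral theories named in Theorem 2, a compression is a weak\*-continuous positive linear map $P:A\to A$ with at least the following properties. The element $e=P1$ is an effect, $Pe=e$, and every effect $b$ with $Pb=0$ satisfies $b\le1-e$.

We use the spectral theorem ([1, Chapter 8]; [6]; [11, §3]). For each effect $a$ it provides an increasing family of effects $(e_\lambda)_{\lambda\ge0}$ and compressions $P_\lambda,P'_\lambda$, with $P_\lambda1=e_\lambda$ and $P'_\lambda1=1-e_\lambda$, such that
$$a=P_\lambda a+P'_\lambda a,\qquad P_\lambda a\le\lambda e_\lambda,\qquad P'_\lambda a\ge\lambda(1-e_\lambda),\qquad e_0=\inf_{\lambda>0}e_\lambda.$$
The last infimum is pointwise, because projections are closed under infima in $\mathcal E(X)$ [11, §3.2.2].

Put $d_n=1-e_{1/n}$. Then $d_n\le na$ and $d_n\uparrow1-e_0$. Let $b$ be an effect vanishing on $Z(a)$. Since $P_0a=0$, the preadjoint of $P_0$ maps each point of $X$ to $0$ or to a positive multiple of a point of $Z(a)$. Hence $P_0b=0$, and so $b\le1-e_0$. Thus $X$ has ranges. ∎

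## 5. Proof of Theorem 3

We use two theorems of Bessaga and Pełczyński [2]. If $Y$ has no complemented copy of $\ell^1$, then $Y^*$ contains no copy of $c_0$. In a Banach space containing no copy of $c_0$, every family with bounded finite subsums is norm summable.

**Lemma 6.** Let $X$ be the base of a Banach base-norm space $E=Y\oplus W$, where $Y$ has no complemented copy of $\ell^1$. Then $K\cap(Y^{**}\oplus W)\subseteq X_\infty$.

*Proof.* Let $u=(y^{**},w)$ be such a state, and let $(m_i)$ be a measurement. Then $\sum_i m_i=1$ in the weak\* topology. The restrictions $m_i|_Y$ have bounded finite subsums, so they sum in norm to $1|_Y$. Therefore
$$\sum_i u(m_i)=y^{**}(1|_Y)+1(w)=u(1)=1.\qquad∎$$

**Necessity in (a).** If $E$ has no complemented copy of $\ell^1$, Lemma 6 with $W=0$ gives $X_\kappa=K$. A $\kappa$-reflexive base is then weakly compact, so $E$ is reflexive.

**Necessity in (b).** Let $X$ be a $\kappa$-reflexive base of $E=Y\oplus\ell^1$, and let $Q:E\to\ell^1$ be the projection. The map
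$$\mu\longmapsto\{u\in K:Q^{**}u=\mu\},$$
defined on $\ell^1$ with its norm topology, has closed graph. Since $K$ is compact, this map is upper semicontinuous with compact values. By Lemma 6 its values lie in $X$, and they clearly cover $X$.

The space $\ell^1$ is a continuous image of $\mathbb N^{\mathbb N}$, so $X$ is K-analytic in its weak topology. K-analyticity passes to finite products, continuous images and closed subspaces. Since $E$ is a continuous image of $\mathbb R^2\times X^2$, both $E$ and $Y$ are weakly K-analytic.

**Sufficiency.** We first prove that *$E=Y\oplus\ell^1$ carries an $\omega_1$-reflexive base whenever $Y$ is weakly K-analytic.*

Choose a weakly upper semicontinuous map $\sigma\mapsto C_\sigma$ on $\mathbb N^{\mathbb N}$, with weakly compact and possibly empty values, whose union is the closed unit ball of $Y$. Let $T$ be the countable set of non-empty finite sequences of natural numbers. Identify $\ell^1$ with $\ell^1(T)$, with unit vectors $\mathbf e_t$, and let $\Delta$ be its set of probability vectors. Put
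$$\mu_\sigma=\sum_{n\ge1}2^{-n}\mathbf e_{\sigma|n}\in\Delta,$$
$$S=(\{0\}\times\Delta)\cup\{(y,\mu_\sigma):\sigma\in\mathbb N^{\mathbb N},\ y\in C_\sigma\},\qquad X=\overline{\operatorname{conv}}\,S.$$

The set $X$ is closed, bounded and convex, and lies in the hyperplane $\sum_t\mu(t)=1$. Hence the cone $\mathbb R_+X$ is closed. The absolutely convex hull of $X$ contains $\{0\}\times\operatorname{Ball}(\ell^1)$ and $\frac12\operatorname{Ball}(Y)\times\{0\}$, so it is a bounded neighbourhood of $0$. Thus $X$ is the base for an equivalent base norm on $E$.

The coordinates $m_t(y,\mu)=\mu(t)$ form a countable measurement on $X$. Let $\Omega$ be the weak\* closure of $S$ in $E^{**}$, and consider the Borel set
$$\Omega_0=\Big\{v\in\Omega:\sum_t v(m_t)=1\Big\}.$$

*We claim that $\Omega_0\subseteq S$.* Let $v=(y^{**},\mu)\in\Omega_0$. Here $\mu$ is a finitely additive probability on $T$ whose point masses sum to $1$, so $\mu\in\Delta$. If $v$ lies in the closure of $\{0\}\times\Delta$, then $y^{**}=0$ and $v\in S$.

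Otherwise $v$ is the limit of a net $(y_i,\mu_{\sigma_i})$ with $y_i\in C_{\sigma_i}$. Then $\mu(t)\in\{0,2^{-|t|}\}$ for each $t$, and at most one $t$ of each length has positive mass. Since the total mass is $1$, exactly one sequence $t_n$ of each length $n$ has positive mass, and eventually $\sigma_i|n=t_n$. Thus $\sigma_i\to\sigma$ for some $\sigma$, and $\mu=\mu_\sigma$. By upper semicontinuity and compactness, $(y_i)$ has a weak cluster point in $C_\sigma$, which must be $y^{**}$. This proves the claim.

Now let $u\in X_{\omega_1}$. Since $K$ is the weak\*-closed convex hull of $\Omega$, the state $u$ is the barycentre of a Radon probability $\mathbb P$ on $\Omega$. By monotone convergence,
$$1=\sum_t u(m_t)=\int_\Omega\sum_t v(m_t)\,d\mathbb P(v).$$
The integrand is at most $1$, so $\mathbb P(\Omega_0)=1$.

Choose compact sets $\Omega_n\subseteq\Omega_0$, for $n\ge1$, with $0<\mathbb P(\Omega_n)\to1$. By the claim they are weakly compact subsets of $X$. By Krein's theorem their closed convex hulls are weakly compact. So the barycentre $u_n$ of the normalized restriction of $\mathbb P$ to $\Omega_n$ lies in $X$. In the base norm,
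$$\|u-u_n\|\le2(1-\mathbb P(\Omega_n))\to0.$$
Hence $u\in X$. So $X$ is $\omega_1$-reflexive, and therefore $\kappa$-reflexive for every $\kappa>\omega$. This proves sufficiency in (b).

For (a), a weakly K-analytic space with a complemented copy of $\ell^1$ has the form $Y\oplus\ell^1$ with $Y$ weakly K-analytic, so the construction applies. A non-zero reflexive space has the form $Y\oplus\mathbb R$ and carries the weakly compact base $\operatorname{Ball}(Y)\times\{1\}$. The zero space carries the empty base. ∎
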